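\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PT}{\mathsf P}
\newcommand{\II}{\mathbb I}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\DA}{\mathbb A}
\newcommand{\pt}{\mathsf p}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dch}{\mathsf{ch}}
\newcommand{\Ah}{\widehat{\mathsf A}}
\newcommand{\RHom}{\mathsf{RHom}_\pi}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmstar}{Theorem 1$^*$}

\begin{document}
\baselineskip=16pt

\title[Segre and Verlinde numbers of stable pairs]{A Segre-Verlinde correspondence for stable pairs on toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Segre-Verlinde correspondence for the moduli spaces of stable pairs on a smooth projective toric threefold, in every curve class and Euler characteristic. In particular, the $K$-theoretic invariants of Nekrasov and Okounkov are Segre numbers. The correspondence is part of a Riemann-Roch formula in which a Segre class takes the place of the Todd class. We show that this formula is equivalent to the stationary Virasoro constraints.
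\end{abstract}
\maketitle

\section{The identity in dimension three}

Let $X$ be a smooth projective complex threefold. The Pandharipande-Thomas moduli space $\PT=\PT_n(X,\beta)$ parametrizes sections $\OO_X\to F$ with zero-dimensional cokernel, where $F$ is a pure one-dimensional sheaf of class $\beta$ with $\chi(F)=n$. It is projective and carries a universal complex of trivial determinant,
$$\II=[\OO\to\FF]\quad\text{on}\quad \PT\times X .$$
Writing $\pi$ for the projection to $\PT$, there is a perfect obstruction theory \cite{pt} with virtual tangent bundle and virtual dimension
$$T^{\vir}=-\RHom(\II,\II)_0,\qquad d=\int_\beta c_1(X).$$
We let $v=[\OO_X]-[F]$ be the class of the complexes parametrized by $\PT$. Throughout, $K$-classes on $X$ matter only through their Chern characters. Each $\alpha\in K(X)$ gives a $K$-class and a determinant line bundle on $\PT$,
$$\alpha_\PT=\mathsf R\pi_\star(\II\otimes\alpha),\qquad \Theta_\alpha=(\det\alpha_\PT)^{-1}.$$
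We write $s=1/c$ for the total Segre class. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth projective toric threefold, and let $\beta$ and $n$ be arbitrary. Let $w\in K(X)$ satisfy
$$\operatorname{rank}w=-1,\qquad \chi(X,v\cdot w)=0,$$
and set $\alpha=w+v^\vee$. Then
\begin{equation}\label{sv}
\chi(\PT,\ \OO^{\vir}\otimes\Theta_w)=\int_{[\PT]^{\vir}}s(\alpha_\PT).
\end{equation}
\end{theorem}

The complex $\alpha_\PT$ has rank $\chi(v\cdot v^\vee)=1-d$. As noted in \cite{m} for bundles on a curve, at this rank the top Segre class does not depend on the normalization of the universal object. Identities between Segre and Verlinde numbers are known for sheaves on curves and surfaces, and for points on Calabi-Yau fourfolds. To our knowledge, \eqref{sv} is the first one for the curve counting theory of a threefold.

\medskip

The orthogonality hypothesis can be removed. The general statement is best expressed with the symmetrized Euler characteristic of \cite{no}. By the virtual Riemann-Roch theorem \cite{cfk}, \cite{fg}, this is
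$$\widehat\chi(\PT,V)=\chi(\PT,\ \OO^{\vir}\otimes K_{\vir}^{1/2}\otimes V)=\int_{[\PT]^{\vir}}\ch(V)\,\Ah(T^{\vir}).$$
Here we work with rational coefficients, so that rank one $K$-classes and total Segre classes have rational powers, given by the binomial series. Fix a point $p\in X$, let $\II_p=[\OO_p]_\PT$ be the derived restriction of $\II$ to $\PT\times\{p\}$, and set
\begin{equation}\label{rho}
\varrho=\tfrac12\,v^\vee\cdot(1-K_X)=\tfrac12(1-K_X)-\tfrac d2\,[\OO_p].
\end{equation}

\begin{thmstar}
Let $X$ be a smooth projective toric threefold. For all $\beta$, $n$, and every $w\in K(X)_\QQ$ of rank zero,
\begin{equation}\label{svstar}
\widehat\chi\left(\PT,\ \Theta_w\otimes\II_p^{\,\chi(v\cdot w)}\right)=\int_{[\PT]^{\vir}}s\big((w+\varrho)_\PT\big).
\end{equation}
\end{thmstar}

This accounts for the Segre numbers of all rank zero classes. Neither $\varrho$ nor $\chi(v\cdot w)$ depends on $n$, so \eqref{svstar} also equates the generating series in $n$, with no change of variables.

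\medskip

Both theorems come from a Riemann-Roch formula for arbitrary polynomials in the Adams operations $\psi^k(\alpha_\PT)$ of rank zero classes $\alpha$. In this formula, the exponential $e^x$ of a Chern root is replaced by $(1+x)\,s(\II_p)$, and the $\Ah$ class is replaced by $s(\varrho_\PT)$. It is a reformulation of the Virasoro constraints, for toric and non-toric threefolds alike.

\begin{theorem}\label{rr}
Let $X$ be a smooth projective threefold with $H^i(X,\OO_X)=0$ for $i>0$. For fixed $\beta$ and $n$, the following are equivalent.

(i) The Virasoro constraints hold on $\PT$ for the descendents of classes in $H^2\oplus H^4\oplus H^6$.

(ii) For all $\ell\ge0$, all rank zero classes $\alpha_1,\ldots,\alpha_\ell\in K(X)$, and all integers $k_1,\ldots,k_\ell\geq1$,
$$\widehat\chi\Big(\PT,\ \prod_{i=1}^\ell\psi^{k_i}(\alpha_{i,\PT})\Big)=\int_{[\PT]^{\vir}}s(\varrho_\PT)\prod_{i=1}^\ell\Big(s(\II_p)^{k_i}\sum_{m\ge0}\binom{k_i}{m}\,m!\,\ch_m(\alpha_{i,\PT})\Big).$$

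\noindent When these conditions are satisfied, \eqref{svstar} holds on $\PT$ for all $w$ of rank zero.
\end{theorem}

For toric threefolds, condition (i) is a theorem of Moreira, Oblomkov, Okounkov and Pandharipande \cite{moop}, on which Theorems \ref{main} and \ref{main}$^*$ therefore rest. We recall it in Section \ref{descendents}, where we also express the Virasoro operators and the class $\Ah(T^{\vir})$ through a single symmetric tensor. In Section \ref{coordinate} we integrate the constraints along a path from the coordinate $x$ to the coordinate $\log(1+x)$, and prove the three theorems. Section \ref{examples} contains applications, including the formula for the Nekrasov-Okounkov invariants. Earlier work and the scope of the results are discussed in Section \ref{context}.

\section{Descendents and the Virasoro constraints}\label{descendents}

From now on we assume $H^i(X,\OO_X)=0$ for $i>0$, as is the case for toric and for Fano threefolds. Cohomology is taken with rational coefficients, and degrees are complex degrees. The assumption implies that $H^1(X)=H^5(X)=0$, and that $c_1c_2=24\,\pt$, where $\pt$ is the point class. By the Lefschetz theorems, the even cohomology is algebraic. Hence the map
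$$\alpha\mapsto\gamma_\alpha=\ch(\alpha)\td(X)$$
sends the rank zero classes in $K(X)_\QQ$ onto $H^+=H^2\oplus H^4\oplus H^6$.

\subsection{The constraints}
Let $\mathbb D^+$ be the polynomial algebra on symbols $\dch_i(\gamma)$, $i\ge0$, linear in $\gamma\in H^+$. The symbols are realized on $\PT$ as the stationary descendents
$$\dch_i(\gamma)=\pi_\star\big(\ch_i(\FF-\OO)\cdot\gamma\big)=-\pi_\star\big(\ch_i(\II)\cdot\gamma\big).$$
We write $\langle Z\rangle$ for the integral of the realization of $Z$ over $[\PT]^{\vir}$. For $\gamma\in H^{2e}(X)$, the symbol $\dch_i(\gamma)$ has degree $m=i+e-3$. Following \cite{moop}, define derivations by
$$\mathrm R_k\,\dch_i(\gamma)=m(m+1)\cdots(m+k)\,\dch_{i+k}(\gamma)\quad(k\ge0),\qquad \mathrm R_{-1}\dch_i(\gamma)=\dch_{i-1}(\gamma),$$
with $\dch_{-1}=0$. Set further
\begin{align*}
\mathrm T_k={}&-\frac12\sum_{a+b=k+2}\ \sum_{\gamma'\otimes\gamma''}(-1)^{e'e''}(a+e'-3)!\,(b+e''-3)!\ \dch_a(\gamma')\,\dch_b(\gamma'')\\
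&+\sum_{a+b=k}a!\,b!\ \dch_a(\pt)\,\dch_b(\pt).
\end{align*}
The inner sum runs over the terms of a K\"unneth decomposition of $\Delta_\star c_1\in H^8(X\times X)$, with $\gamma',\gamma''$ of degrees $e',e''$. Terms containing the factorial of a negative number are omitted. The Virasoro constraints in Theorem \ref{rr}(i) are the equations
\begin{equation}\label{virasoro}
\Big\langle \mathrm R_kZ+\mathrm T_kZ+(k+1)!\ \mathrm R_{-1}\big(\dch_{k+1}(\pt)\,Z\big)\Big\rangle=0,\qquad k\ge1,\quad Z\in\mathbb D^+ .
\end{equation}
They were conjectured in \cite{oop}, \cite{moop}, \cite{mor}. The analogous equations for $k=-1,0$ always hold \cite{mor}.

\begin{theorem}[\cite{moop}]\label{toric}
If $X$ is a smooth projective toric threefold, then \eqref{virasoro} holds for all $\beta$ and $n$.
\end{theorem}

\subsection{Power sums}
For $\gamma\in H^{2e}(X)$ and $m\ge0$, put
$$N_m(\gamma)=-m!\ \dch_{m+3-e}(\gamma),$$
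and extend linearly to $H^+$. By Grothendieck-Riemann-Roch, $N_m(\gamma_\alpha)$ is realized as $m!\ch_m(\alpha_\PT)$, the $m$-th power sum of the Chern roots of $\alpha_\PT$.

Let $\DA$ be the polynomial algebra on the $N_m(\gamma)$ with $m\ge1$, completed with respect to the degree. In $\DA$, the symbol $N_0(\gamma)$ stands for its value, the number $\int_X\ch(v)\gamma$. The functional $\langle\ \rangle$ is defined on $\DA$ and sees only the component of degree $d$. Since $\II$ has rank one and trivial determinant,
\begin{equation}\label{normal}
N_0(\pt)=1,\qquad \langle N_1(\pt)\,Z\rangle=0\quad\text{for all } Z\in\DA .
\end{equation}

For a power series $f=\sum f_mx^m$ we write
$$f[\gamma]=\sum_mf_m\,N_m(\gamma)\in\DA .$$
For instance, $e^x[\gamma_\alpha]$ is realized as $\ch(\alpha_\PT)$, and $\log(1+x)[\gamma_\alpha]$ as $\log c(\alpha_\PT)$.

Next consider the odd part of the Todd class,
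$$\kappa=\tfrac12c_1+\pt=\tfrac12\ch(1-K_X)\td(X).$$
As $H^5(X)=0$, the K\"unneth components $\gamma'\otimes\gamma''$ of $\Delta_\star\kappa$ have degrees $(e',e'')$ equal to $(1,3)$, $(2,2)$, $(3,1)$ or $(3,3)$. Summing over them, we define
$$\Omega=\sum(-1)^{3-e'}\,\gamma'\otimes\gamma''\in H^+\otimes H^+ .$$
Only the $(2,2)$ component has changed sign, so $\Omega$ is symmetric. For a series $G=\sum G_{ij}x^iy^j$ we set
$$G[\Omega]=\sum_{i,j}G_{ij}\sum(-1)^{3-e'}N_i(\gamma')\,N_j(\gamma'')\in\DA .$$

\begin{lemma}\label{omega}
(a) The class $\Ah(T^{\vir})$ is the realization of
$$\Ah=\exp\left(\Big(\log\frac{2\sinh\frac{x-y}2}{x-y}\Big)[\Omega]\right)\in\DA .$$

(b) For a series $f$ in one variable, $f(x)[\Omega]=f(y)[\Omega]=f[\gamma_\varrho]$. Moreover $1[\Omega]=1-d$.
\end{lemma}

\begin{proof}
Let $\vee$ act on cohomology of degree $i$ by $(-1)^i$. Since $\chi(\OO_X)=1$, we have
\begin{equation}\label{tangent}
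1-\ch(T^{\vir})=\pi_\star\big(\ch(\II)^\vee\ch(\II)\td(X)\big).
\end{equation}
The product $\ch(\II)^\vee\ch(\II)$ has only components of even degree, and $\pi_\star$ lowers degrees by three. The even part of \eqref{tangent} is therefore
$$\pi_\star\big(\ch(\II)^\vee\ch(\II)\,\kappa\big)=\sum\pi_\star\big(\ch(\II)^\vee\gamma'\big)\cdot\pi_\star\big(\ch(\II)\,\gamma''\big).$$
The two factors realize $(-1)^{3-e'}e^{-x}[\gamma']$ and $e^x[\gamma'']$, so the sum realizes $e^{y-x}[\Omega]$. In degree zero this gives $1[\Omega]=1-d$. For even $m>0$ it shows that $m!\ch_m(T^{\vir})$ realizes $-(x-y)^m[\Omega]$. Part (a) follows, because the $\Ah$ class is the multiplicative class attached to the even series $x/(2\sinh\frac x2)$.

For (b), we use the symmetry of $\Omega$ and calculate
\[
\sum(-1)^{3-e'}N_0(\gamma')\,\gamma''=\sum\Big(\int_X\ch(v)^\vee\gamma'\Big)\gamma''=\ch(v)^\vee\kappa=\gamma_\varrho .\qedhere
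\]
\end{proof}

\subsection{Vector fields}
A series $\xi\in\QQ[[x]]$ defines a continuous derivation $\mathsf D_\xi$ of $\DA$ and an operator $\mathsf L_\xi$ by
$$\mathsf D_\xi\big(f[\gamma]\big)=(\xi f')[\gamma],\qquad \mathsf L_\xi=\mathsf D_\xi+\frac{\xi(x)-\xi(y)}{x-y}[\Omega].$$
The last term acts by multiplication, so that
\begin{equation}\label{leibniz}
\mathsf L_\xi(AB)=\mathsf D_\xi(A)\,B+A\,\mathsf L_\xi(B).
\end{equation}
For the constant series $\xi=1$ the two operators agree, and we denote them by $\partial$. For $\xi=x$, the operator $\mathsf L_x$ multiplies elements of degree $m$ by $m+1-d$, by Lemma \ref{omega}(b). Thus
\begin{equation}\label{dilaton}
\langle\mathsf L_xZ\rangle=\langle Z\rangle .
\end{equation}
Finally, for $\xi\in x^2\QQ[[x]]$ we set
$$\mathcal L_\xi Z=\mathsf L_\xi Z-\partial\big(\xi[\pt]\,Z\big).$$

\begin{lemma}\label{fields}
The constraints \eqref{virasoro} hold if and only if
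\begin{equation}\label{V}
\langle\mathcal L_\xi Z\rangle=0\quad\text{for all }\ \xi\in x^2\QQ[[x]],\ \ Z\in\DA .
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a generator of $\mathbb D^+$ of degree at most zero. Then $z$ is realized as a constant, while $\mathrm R_kz$ and $\mathrm R_{-1}z$ are zero or have negative degree. Equation \eqref{virasoro} for $Z$ therefore implies it for $zZ$. It is thus enough to impose \eqref{virasoro} on polynomials in the $N_m(\gamma)$ with $m\geq1$.

On these generators,
$$\mathrm R_kN_m=mN_{m+k}=\mathsf D_{x^{k+1}}N_m,\qquad \mathrm R_{-1}N_m=mN_{m-1}=\partial N_m .$$
We also have $(k+1)!\,\dch_{k+1}(\pt)=-x^{k+1}[\pt]$. Since $-(-1)^{e'e''}=(-1)^{3-e'}$ when $e'+e''=4$, evaluating the symbols of degree zero turns $\mathrm T_k$ into
$$\sum_{i+j=k}x^iy^j\,[\Omega]=\frac{x^{k+1}-y^{k+1}}{x-y}[\Omega].$$
Hence \eqref{virasoro} is \eqref{V} for $\xi=x^{k+1}$ and polynomial $Z$. The operator $\mathcal L_{x^{k+1}}$ raises degrees by $k$, so only finitely many terms of a general $\xi$ and $Z$ contribute to \eqref{V}.
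\end{proof}

\section{The change of coordinate and the Riemann-Roch formula}\label{coordinate}

We join the coordinate $x$ to $\log(1+x)$ through the family
$$h=h_t(x)=\frac{\log(1+tx)}t=x-\frac{t\,x^2}2+\frac{t^2x^3}3-\cdots .$$
To preserve the normalization of the universal complex, the substitution $x\mapsto h(x)$ has to be followed by a translation. Accordingly, we put $b_t=h_t[\pt]\in\DA$ and define a continuous algebra endomorphism $\sigma_t$ of $\DA$ by
\begin{equation}\label{sigma}
\sigma_t\big(N_m(\gamma)\big)=\sum_{i=0}^m\binom mi(-b_t)^{m-i}\,h^i[\gamma].
\end{equation}
Treating $b_t$ as a scalar, we then have
$$\sigma_t\big(f[\gamma]\big)=f\big(h(x)-b_t\big)[\gamma],\qquad \sigma_t\big(G[\Omega]\big)=G\big(h(x)-b_t,\,h(y)-b_t\big)[\Omega].$$
The role of the Jacobian of the substitution is played by
$$J_t=\exp\left(\Big(\log\frac{h(x)-h(y)}{x-y}\Big)[\Omega]\right),$$
and we set
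$$U_tZ=\sigma_t(Z)\,J_t .$$
Since $h_t(x)=h_1(tx)/t$, these operators are homogeneous in the following sense. If $Z$ has degree $m$, then $U_tZ$ has no components of degree below $m$, and its component of degree $j\geq m$ is
\begin{equation}\label{homogeneous}
(U_tZ)_j=t^{\,j-m}\,(U_1Z)_j .
\end{equation}
In particular $\langle U_tZ\rangle$ is a polynomial in $t$, for every $Z\in\DA$.

Two vector fields are attached to the family $h_t$. With primes denoting derivatives in $x$, they are
$$\eta=\frac1{h'}=1+tx,$$
\begin{equation}\label{xi}
\xi_t=\frac1{h'}\,\frac{\partial h}{\partial t}=\frac xt-\frac{(1+tx)\log(1+tx)}{t^2}=\sum_{k\ge1}\frac{(-1)^k\,t^{k-1}}{k(k+1)}\,x^{k+1}.
\end{equation}
As $\xi_t'=-h$, they satisfy
\begin{equation}\label{bracket}
\eta\,\xi_t'-t\,\xi_t=-x .
\end{equation}
The next lemma is the main calculation. It does not assume the Virasoro constraints.

\begin{lemma}\label{flow}
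For every $Z\in\DA$,
$$\frac{d}{dt}\langle U_tZ\rangle=\big\langle\mathcal L_{\xi_t}U_tZ\big\rangle .$$
\end{lemma}

\begin{proof}
Let $Y=U_tZ$. We first show that
\begin{equation}\label{two}
\frac{dY}{dt}=\mathsf L_{\xi_t}Y,\qquad \mathsf L_\eta Y=0 .
\end{equation}

The derivations $d/dt$ and $\mathsf D_{\xi_t}$ agree on the elements $h^i[\gamma]$, by the definition of $\xi_t$. By \eqref{sigma}, they agree on $\sigma_t(Z)$. Next, we have
$$\mathsf D_\eta\big(h^i[\gamma]\big)=i\,h^{i-1}[\gamma],\qquad \mathsf D_\eta b_t=N_0(\pt)=1 .$$
It follows that $\mathsf D_\eta$ annihilates the right side of \eqref{sigma}, and hence $\mathsf D_\eta\,\sigma_t(Z)=0$.

Turning to the Jacobian, note that $\mathsf D_\xi$ acts on $G[\Omega]$ by applying $\xi(x)\partial_x+\xi(y)\partial_y$ to $G$. For any $\xi$, this gives
$$\mathsf D_\xi\log J_t=\left(\frac{(\xi h')(x)-(\xi h')(y)}{h(x)-h(y)}-\frac{\xi(x)-\xi(y)}{x-y}\right)[\Omega],$$
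and therefore
$$\mathsf L_\xi J_t=\frac{(\xi h')(x)-(\xi h')(y)}{h(x)-h(y)}[\Omega]\cdot J_t .$$
The right side equals $dJ_t/dt$ when $\xi=\xi_t$, and vanishes when $\xi=\eta$. Together with \eqref{leibniz}, this proves \eqref{two}.

By the first equation in \eqref{two}, it remains to see that $\partial(\xi_t[\pt]\,Y)$ integrates to zero. We write $\partial=\mathsf L_\eta-t\,\mathsf L_x$. Using \eqref{dilaton}, and then \eqref{leibniz} with the second equation in \eqref{two}, we find
\begin{align*}
\big\langle\partial(\xi_t[\pt]\,Y)\big\rangle&=\big\langle\mathsf L_\eta(\xi_t[\pt]\,Y)\big\rangle-t\,\big\langle\xi_t[\pt]\,Y\big\rangle\\
&=\big\langle(\eta\,\xi_t'-t\,\xi_t)[\pt]\cdot Y\big\rangle .
\end{align*}
By \eqref{bracket} this is $-\langle N_1(\pt)\,Y\rangle$, which vanishes by \eqref{normal}.
\end{proof}

\begin{lemma}\label{invariance}
The Virasoro constraints \eqref{V} hold if and only if
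\begin{equation}\label{inv}
\langle U_1Z\rangle=\langle Z\rangle\quad\text{for all } Z\in\DA .
\end{equation}
\end{lemma}

\begin{proof}
We have $J_0=1$ and $b_0=N_1(\pt)$, so $\langle U_0Z\rangle=\langle Z\rangle$ by \eqref{normal}. If \eqref{V} holds, then $\langle U_tZ\rangle$ is constant by Lemma \ref{flow}, and \eqref{inv} follows.

Conversely, assume \eqref{inv}. For $Z$ homogeneous of degree $m\le d$, equation \eqref{homogeneous} gives
$$\langle U_tZ\rangle=t^{\,d-m}\langle Z\rangle=\langle Z\rangle,$$
since $\langle Z\rangle=0$ unless $m=d$. For $m>d$ both integrals vanish. Lemma \ref{flow} now shows that the functional $\langle\mathcal L_{\xi_t}(\,\cdot\,)\rangle$ is zero on the image of $U_t$, for each $t\in\QQ$.

This functional is also zero on the ideal generated by $N_1(\pt)$. Indeed, $\mathsf D_\xi N_1(\pt)=\xi[\pt]$ and $\partial N_1(\pt)=1$, so $\mathcal L_\xi$ commutes with multiplication by $N_1(\pt)$. Modulo this ideal, $b_t$ starts in degree two, and $U_t$ is the identity plus terms which raise the degree. Hence $\DA=U_t\DA+N_1(\pt)\DA$.

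We conclude that $\langle\mathcal L_{\xi_t}Z\rangle=0$ for all $Z$ and all $t\in\QQ$. By \eqref{xi}, the coefficient of $t^{k-1}$ in this polynomial is a nonzero multiple of $\langle\mathcal L_{x^{k+1}}Z\rangle$. This gives \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rr}]
We now take $t=1$ and write $\sigma=\sigma_1$, $b=b_1$. For $h=\log(1+x)$,
$$2\sinh\frac{h(x)-h(y)}2=\frac{x-y}{\sqrt{(1+x)(1+y)}} .$$
The series defining $\Ah$ depends only on $x-y$, so the translation by $b$ does not affect it. Using Lemma \ref{omega}(b), we obtain
\begin{align*}
\sigma(\Ah)\,J_1&=\exp\left(\Big(\log\frac{2\sinh\frac{h(x)-h(y)}2}{x-y}\Big)[\Omega]\right)\\
&=\exp\Big(-\tfrac12\big(\log(1+x)+\log(1+y)\big)[\Omega]\Big)\\
&=\exp\big(-\log(1+x)[\gamma_\varrho]\big).
\end{align*}
The last expression is realized as $s(\varrho_\PT)$. Since $\Ah$ is a unit in $\DA$, we may replace $Z$ by $\Ah Z$ in \eqref{inv}. By Lemmas \ref{omega}(a), \ref{fields} and \ref{invariance}, condition (i) is thus equivalent to
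\begin{equation}\label{master}
\int_{[\PT]^{\vir}}\Ah(T^{\vir})\cdot Z=\int_{[\PT]^{\vir}}s(\varrho_\PT)\cdot\sigma(Z)\quad\text{for all } Z\in\DA .
\end{equation}

The element $e^{kx}[\gamma_\alpha]$ is realized as $\ch\psi^k(\alpha_\PT)$, and
\begin{equation}\label{adams}
\sigma\big(e^{kx}[\gamma]\big)=e^{-kb}\cdot(1+x)^k[\gamma],
\end{equation}
where $e^{-b}$ is realized as $s(\II_p)$. Condition (ii) is therefore \eqref{master} for the products
$$Z=e^{k_1x}[\gamma_{\alpha_1}]\cdots e^{k_\ell x}[\gamma_{\alpha_\ell}].$$
For such $Z$, both sides of \eqref{master} are polynomials in $k_1,\ldots,k_\ell$. Comparing coefficients recovers \eqref{master} for all monomials $N_{m_1}(\gamma_{\alpha_1})\cdots N_{m_\ell}(\gamma_{\alpha_\ell})$. These span each graded piece of $\DA$, so (i) and (ii) are equivalent.

Finally, let $w$ have rank zero and put $j=\chi(v\cdot w)=N_0(\gamma_w)$. The Chern character of $\Theta_w\otimes\II_p^{\,j}$ is the realization of
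$$Z=\exp\big(-N_1(\gamma_w)\big)\cdot\big(e^x[\pt]\big)^j .$$
From \eqref{sigma} and \eqref{adams} we calculate
\begin{align*}
\sigma(Z)&=\exp\big(-\log(1+x)[\gamma_w]+jb\big)\cdot e^{-jb}\,\big(1+N_1(\pt)\big)^j\\
&=\exp\big(-\log(1+x)[\gamma_w]\big)\cdot\big(1+N_1(\pt)\big)^j .
\end{align*}
As $c_1(\II_p)=0$, this is realized as $s(w_\PT)$. Equation \eqref{master} then becomes \eqref{svstar}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main}$^*$]
Theorem \ref{main}$^*$ follows from Theorems \ref{rr} and \ref{toric}. To deduce Theorem \ref{main}, we calculate $c_1(K_{\vir})$.

A toric variety has no odd cohomology, so $\ch\II=\ch(v)+u_1+u_2+\cdots$ with $u_m\in H^{2m}(\PT)\otimes H^\star(X)$. The degree one part of \eqref{tangent} reads
$$c_1(K_{\vir})=\pi_\star\big(\ch(v)^\vee u_1\td(X)\big)+\pi_\star\big(u_1^\vee\ch(v)\td(X)\big).$$
Only the degree four part of the last integrand contributes, so we may apply $\vee$ to it. Since $\td(X)^\vee=\ch(K_X)\td(X)$, we get
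$$c_1(K_{\vir})=c_1\big((v^\vee\cdot(1+K_X))_\PT\big).$$
Consequently,
$$\chi(\PT,\ \OO^{\vir}\otimes\Theta_w)=\widehat\chi(\PT,\Theta_{w'}),\qquad w'=w+\tfrac12\,v^\vee\cdot(1+K_X).$$
For $w$ as in Theorem \ref{main}, the class $w'$ has rank zero. By Serre duality, $\chi(v\cdot w')=\chi(v\cdot w)=0$. Moreover $w'+\varrho=w+v^\vee=\alpha$. Equation \eqref{svstar} for $w'$ is therefore \eqref{sv}.
\end{proof}

\section{Examples}\label{examples}

In this section $X$ is toric. One consequence of Theorem \ref{main}$^*$ concerns Segre numbers alone. The $\Ah$ class is even, so $\widehat\chi(\PT,\Theta_{-w})=(-1)^d\,\widehat\chi(\PT,\Theta_w)$. For $w$ of rank zero with $\chi(v\cdot w)=0$, we deduce the reciprocity law
$$\int_{[\PT]^{\vir}}s\big((\varrho-w)_\PT\big)=(-1)^d\int_{[\PT]^{\vir}}s\big((\varrho+w)_\PT\big).$$

\subsection{The Nekrasov-Okounkov invariants}
Let $L_1,L_2$ be line bundles on $X$ with $L_1\otimes L_2=K_X$. The total space of $L_1\oplus L_2$ is a Calabi-Yau fivefold. Up to an explicit prefactor, the stable pairs series attached to it in \cite{no} has coefficients
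$$\mathsf{NO}_{n,\beta}=\widehat\chi\Big(\PT,\ \big(\det\mathsf R\pi_\star(\FF\otimes(L_1-L_2))\big)^{1/2}\Big),$$
taken here without a group action on $X$. The insertion is $\Theta_w$ for $w=\frac12(L_1-L_2)$. By Serre duality,
$$\chi(v\cdot w)=\chi(L_1)-\tfrac12(L_1\cdot\beta-L_2\cdot\beta).$$
Subtracting this multiple of $[\OO_p]$ from $w$ makes $w$ orthogonal to $v$ and does not change $\Theta_w$. Since $d=-L_1\cdot\beta-L_2\cdot\beta$, Theorem \ref{main}$^*$ and \eqref{rho} give
$$\mathsf{NO}_{n,\beta}=\int_{[\PT]^{\vir}}s(\alpha_\PT),\qquad \alpha=\tfrac12(1+L_1)(1-L_2)+\big(L_1\cdot\beta-\chi(L_1)\big)[\OO_p],$$
for all $n$ and $\beta$.

\subsection{Lines in $\mathbb P^3$}
Let $\beta$ be the class of a line in $\mathbb P^3$, so that $d=4$. Let $\lambda$ be the $K$-class of the sheaf $\OO(-1)$ on a line. Then $\chi(v\cdot\lambda)=0$. We show that
\begin{equation}\label{lines}
\sum_nq^n\int_{[\PT_n]^{\vir}}s\big((\varrho+k\lambda)_\PT\big)=V(k)\,q+\big(V(k-1)+V(k+1)\big)\,q^2+V(k)\,q^3,
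\end{equation}
where $V(k)=k^2(k^2-1)/12$. In particular, these Segre numbers vanish for all $n\ge4$.

Let $G$ be the Grassmannian of lines, and let $C\to G$ be the universal line. Its relative canonical bundle is $\omega=\OO(-2)\otimes\OO_G(1)$. The sheaf in a stable pair with $n=m+1$ is $\OO(m)$ on a line. Thus $\PT_{m+1}$ is the projective bundle over $G$ of degree $m$ divisors on the fibers of $C$, and $\FF=\OO_C(D)$ for the universal divisor $D$. We have $\Theta_{k\lambda}=\OO_G(k)$.

For a line bundle $L$ on $C$, let $L^{[m]}$ be the tautological bundle, and let $L_{(m)}$ be the line bundle descended from $L^{\boxtimes m}$. In $K$-theory, $\RHom(\FF,\FF)=\RHom(\OO_C,\OO_C)$. Serre duality then gives
$$T^{\vir}=T_G+(\omega^{[m]})^\vee-\omega(4)^{[m]} .$$
The first two terms form the tangent bundle, and the last is the obstruction bundle. Hence
$$\OO^{\vir}\otimes K_{\vir}^{1/2}=(-1)^m\,\Lambda_{-1}\big(\omega(4)^{[m]}\big)\otimes\OO(-2)_{(m)}\otimes\OO_G(-2).$$
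We push forward to $G$ with the standard formula on symmetric products of a curve,
$$\mathsf R\Gamma\big(\Lambda^jL^{[m]}\otimes M_{(m)}\big)=\Lambda^j\,\mathsf R\Gamma(L\otimes M)\otimes\mathrm{Sym}^{m-j}\,\mathsf R\Gamma(M).$$
Along the fibers of $C$, we have $\mathsf R\Gamma(\omega(2))=\OO_G(1)$ and $\mathsf R\Gamma(\OO(-2))=-\OO_G(-1)$. The pushforward is therefore
$$\Lambda^m\big(\OO_G(1)\oplus\OO_G(-1)\big)\otimes\OO_G(-2).$$
Since $\chi(G,\OO_G(k-2))=V(k)$, equation \eqref{lines} follows from Theorem \ref{main}$^*$.

The coefficient of $q$ can be checked by Schubert calculus. With $Q$ the universal quotient bundle on $G$ and $H=c_1(Q)$, the Segre number is
$$\int_Gc(Q^\vee)^k\,(1-H)^{3-2k}=2\binom{3-k}4+k\binom{2-k}2+\binom k2=\frac{k^2(k^2-1)}{12}.$$

\subsection{Points on a surface}\label{hilb}
Let $S$ be a toric surface, $X=S\times\mathbb P^1$, and $\beta=n[\mathbb P^1]$. Then $\PT_n(X,\beta)$ is the Hilbert scheme $S^{[n]}$ with its usual fundamental class (cf.\ \cite{moop}, \cite{mor}). For any $W\in K(S)$, the class $\alpha=W\boxtimes[\OO_{\mathrm{pt}}]$ has rank zero on $X$. Theorem \ref{main} becomes
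$$\chi\big(S^{[n]},\ \det(W-\OO_S)^{[n]}\big)=\int_{S^{[n]}}c_{2n}(W^{[n]})\qquad\text{if}\quad\chi(W)=n(\operatorname{rank}W-2)+1 .$$
This is the known identity predicted in \cite{j} and proved in \cite{gm}. It appears here as the lowest order term in the fiber classes of $S\times\mathbb P^1$.

\section{The correspondence across dimensions}\label{context}

Segre and Verlinde numbers were linked by Johnson \cite{j}, who arrived at the identity of Section \ref{hilb} from strange duality on surfaces. His prediction was refined by Marian, Oprea and Pandharipande \cite{mop}, and established by G\"ottsche and Mellit \cite{gm}. G\"ottsche and Kool \cite{gk} conjectured a virtual version in higher rank, which Oberdieck \cite{o} proved for $K3$ surfaces. On curves, the correspondence for stable bundles is due to Marian \cite{m}. There are also versions for Quot schemes of zero-dimensional quotients, on curves and surfaces \cite{ajlop} and on Calabi-Yau fourfolds \cite{b}. Theorems \ref{main} and \ref{main}$^*$ add the curve counts of threefolds to this list.

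Two ideas in the proof have precedents. Riemann-Roch formulas in which a line bundle is sent to $1+c_1$ were found for permutohedral and wonderful varieties in \cite{best} and \cite{llpp}. Bojko, Lim and Moreira \cite{blm} showed that sheaf-theoretic Virasoro constraints say that the virtual class is a primary state in Joyce's vertex algebra. Lemma \ref{invariance} is an explicit form, for stable pairs, of the principle that primary states transform simply under changes of coordinate (cf.\ \cite{fb}).

We end with the scope of the results. The toric hypothesis enters Theorem \ref{main}$^*$ only through Theorem \ref{toric}. Moreira \cite{mor} proved the Virasoro constraints for the class of a line on a smooth cubic threefold, so \eqref{svstar} holds there as well, for all $n$. For a general threefold with $H^{>0}(X,\OO_X)=0$, we have not proved \eqref{svstar}; Theorem \ref{rr} reduces it to the Virasoro conjecture. The rank hypotheses are needed because Theorem \ref{toric} excludes the descendents of $1\in H^0(X)$. Our argument applies unchanged when these are added to $\DA$. The full conjecture of \cite{moop} would thus give \eqref{sv} and \eqref{svstar} on toric threefolds for classes $w$ of every rank.

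\end{document}
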